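\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[in]{fullpage}

\def\calP{\mathcal{P}}
\def\calF{\mathcal{F}}
\def\calT{\mathcal{T}}
\def\st{$s$-$t$}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\begin{document}

\title{An Optimal Algorithm for Bicriteria Rectilinear Shortest Paths\\ among Rectilinear Obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\calP$ be a rectilinear domain with $n$ vertices and $h$ holes. We give a deterministic algorithm that finds a minimum-link shortest path or a shortest minimum-link path between two points of $\calP$ in $O(n+h\log h)$ time, which is optimal. The best previous bounds were $O(n+h\log^{3/2}h)$ and $O(n+h^2\log^{3/2}h)$, respectively. The same algorithm minimizes any nonnegative linear combination of the length and the number of links, a problem whose previous worst-case bounds were at least quadratic. For all these criteria, $O(n+h\log h)$ preprocessing time also suffices to answer one-point queries in $O(\log n)$ time. For an arbitrary non-decreasing cost function we obtain $O((\Delta+1)(n+h\log h))$ time, where $\Delta=O(n)$ is the difference between the numbers of links of the two paths above. We also show that this general problem is at least as hard as the decision version of $(\min,+)$-convolution.
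\end{abstract}

\section{Introduction}
\label{sec:intro}

A {\em rectilinear domain} $\calP$ is a closed connected region bounded by $h+1$ disjoint simple closed curves made of axis-parallel edges, with $n$ vertices in all. Throughout, a {\em path} is a polygonal path in $\calP$ whose segments, called {\em links}, are horizontal or vertical. One would like a path between two points $s$ and $t$ to be short and to have few links. When $h>0$ these goals may conflict, and there are three standard ways to combine them. A {\em minimum-link shortest path} minimizes the length first and the number of links second. A {\em shortest minimum-link path} uses the opposite priority. A {\em minimum-cost path} minimizes $f(\ell,k)$, where $\ell$ is the length, $k$ is the number of links, and $f$ is non-decreasing in both arguments and can be evaluated in constant time.

Two kinds of cost function have received particular attention. A {\em linear cost} $f(\ell,k)=a\ell+bk$, with $a,b\geq 0$, charges a fixed penalty for each bend. The {\em $k$-link shortest path} problem asks for a shortest path among those with at most $k$ links. In the {\em one-point query} version of any of these problems, $s$ is fixed and $t$ is given at query time.

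\subsection{Previous Work}

Algorithms for the three types of paths were proposed by Yang, Lee, and Wong~\cite{YLW92,YLW95} and by Chen, Daescu, and Klenk~\cite{CDK01}. Wang~\cite{Wang17} discovered an error common to these algorithms and repaired it, and his paper is the closest to ours. He computes a minimum-link shortest path in $O(n+h\log^{3/2}h)$ time. For the other two types his bounds are $O(n+h^2\log^{3/2}h)$ time and $O(n+h^2\log h)$ space. His one-point query bounds are listed in Table~\ref{tab:results}.

For linear costs, de Berg, van Kreveld, Nilsson, and Overmars~\cite{BKNO90} built a one-point query structure among $n$ axis-parallel segments in $O(n^2)$ time. Polishchuk and Mitchell~\cite{PM05} solved the $k$-link problem in $O(kn\log^2n)$ time. Kim and Ahn~\cite{KA21} computed minimum-link shortest paths in $O(n\log n)$ time for obstacles with disjoint bounding boxes, and remarked that the bound for general domains did not appear to be optimal.

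The minimum-cost bound of~\cite{Wang17} needs a qualification. Its proof (Section~3.3 of the arXiv version) uses that $f(\pi')\leq f(\pi)$ remains true when both paths are extended in the same way. This holds for linear costs. It fails for the $k$-link cost, where $\pi'$ may be shorter than $\pi$ but have no links to spare. We therefore regard that bound as established for linear costs but not for every $f$.

\subsection{Our Results}

Our main result (Theorem~\ref{theo:main}) is a single deterministic algorithm that computes a minimum-link shortest path, a shortest minimum-link path, or a minimum-cost path for any linear cost, in $O(n+h\log h)$ time. It assumes neither general position nor a given triangulation. Reporting just a shortest path, or just a minimum-link path, takes $\Omega(n+h\log h)$ time~\cite{RLW89,DN91,MPSW19}, so the bound is optimal.

Within the same time we build a data structure that answers one-point queries in $O(\log n)$ time for any of these criteria (Theorem~\ref{theo:query}).

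For arbitrary cost functions we do not reach a near-linear bound. Let $\Delta$ be the number of links of a minimum-link shortest path minus that of a minimum-link path. We compute the whole trade-off between length and links in $O((\Delta+1)(n+h\log h))$ time, and a $k$-link shortest path in $O(k(n+h\log h))$ time (Theorem~\ref{theo:pareto}). We also identify an obstacle to extending the main result: the decision version of $(\min,+)$-convolution reduces in linear time to the $k$-link problem (Theorem~\ref{theo:hard}). Truly subquadratic algorithms for $(\min,+)$-convolution were found only recently~\cite{AV26}, and we know of no near-linear one. We do not consider two-point queries.

\begin{table}[t]
\centering\footnotesize
\begin{tabular}{lllll}
\toprule
 & \multicolumn{2}{c}{Previous work} & \multicolumn{2}{c}{This paper}\\
 & Time & Query & Time & Query\\
\midrule
Min-link shortest & $O(n+h\log^{3/2}h)$ \cite{Wang17} & $O(\log n)$ & $O(n+h\log h)$ & $O(\log n)$\\
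Shortest min-link & $O(n+h^2\log^{3/2}h)$ \cite{Wang17} & $O(\log n+\log^2h)$ & $O(n+h\log h)$ & $O(\log n)$\\
Linear cost & $O(n+h^2\log^{3/2}h)$ \cite{Wang17} & $O(\log n+h\log h)$ & $O(n+h\log h)$ & $O(\log n)$\\
 & $O(n^2)$ \cite{BKNO90} & $O(\log n)$ & & \\
\bottomrule
\end{tabular}
\caption{\footnotesize Each time bound covers both a single \st\ path and the preprocessing for one-point queries.}
\label{tab:results}
\end{table}

\subsection{Other Related Work}

In a simple rectilinear polygon, one path minimizes both criteria at once~\cite{Berg91,HS94}, and Schuierer~\cite{Sch96} gave an optimal query structure. With holes, each criterion alone can be optimized in $O(n+h\log h)$ time once $\calP$ is triangulated. This is due to Chen and Wang~\cite{CW13} for the length, and to Mitchell, Polishchuk, Sysikaski, and Wang~\cite{MPSW19} for the number of links. Chan~\cite{Chan26} recently showed that the trapezoidal decomposition of $h$ disjoint simple polygonal chains with $n$ vertices can be computed deterministically in $O(n+h\log h)$ time. We use his algorithm as our first step.

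\subsection{Our Techniques}

The algorithms of~\cite{YLW95,Wang17} deform paths during the search, so a graph vertex may have to store many incomparable paths. We instead build a fixed weighted digraph $G$, of size $O(n+h\log h)$, that preserves lengths and numbers of bends simultaneously. One label per node then suffices.

As in~\cite{MPSW19,Wang17}, we cut $\calP$ into $O(h)$ corridors. We choose $O(h)$ {\em anchors} at their ends, which extend the backbone points of~\cite{Wang17}, and slide links onto anchors in the spirit of~\cite{YLW95}. The resulting paths consist of straight moves, turns between two anchors, and traversals of corridors. We encode all traversals of a corridor by a network of linear size, and the $O(h^2)$ possible turns by networks of size $O(h\log h)$.

Dijkstra's algorithm on $G$ would lose a logarithmic factor, and the recent faster algorithms are still superlinear on sparse graphs (see~\cite{GH26}). We therefore build the turn networks on a quadtree-like subdivision, so that the nodes of $G$ fall into $O(h)$ {\em clusters}. The useful labels in a cluster lie in a window whose width is proportional to the cost of entering the cluster plus the cost of a bend. It follows that each cluster needs only $O(1)$ scans, and the priority queue holds clusters instead of nodes. Relaxing the order of Dijkstra's algorithm in this way is related to the hierarchy methods of~\cite{Tho99,PR05,GH26}; in particular, groups of nodes also expire in~\cite{GH26}. A quadtree-like subdivision was used to schedule a geometric search by Hershberger and Suri~\cite{HS99}.

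Section~\ref{sec:pre} fixes notation. Section~\ref{sec:routes} derives the normal form for paths, Section~\ref{sec:graph} constructs $G$, and Section~\ref{sec:search} searches it. Queries and general cost functions are treated in Sections~\ref{sec:query} and~\ref{sec:general}.

\section{Preliminaries}
\label{sec:pre}

We work in the real RAM. A point $p$ has abscissa $x_p$ and {\em height} $y_p$, and $|pq|$ denotes the $L_1$ distance.

\subsection{Measures}

The links of a path are alternately horizontal and vertical, and we allow them to have length zero. This does not change any optimum. The {\em measure} of a path with length $\ell$ and $b$ bends (that is, $b+1$ links) is the pair $(\ell,b)$. We write it as $\ell+b\lambda$, where $\lambda=(0,1)$ is a formal symbol. We write $\mu\preceq\mu'$, and say that $\mu$ {\em dominates} $\mu'$, if neither component of $\mu$ exceeds that of $\mu'$. If one path ends where another begins, with the same orientation (horizontal or vertical), they can be joined into a path whose measure dominates the sum of their measures.

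A {\em linear criterion} is a total order $\leq$ on $\mathbb{R}\times\mathbb{Z}$ that extends $\preceq$, is invariant under translation, and can be evaluated in constant time. The two lexicographic orders are linear criteria. So is the order by any linear cost, with ties broken lexicographically. Note that $\lambda>0$ always holds. Until Section~\ref{sec:general}, minima of measures and the word {\em optimal} refer to a fixed linear criterion.

\subsection{Height Sequences}

The {\em terminals} are $s$ and $t$, or only $s$ in the query problem. A {\em chord} is a maximal vertical segment in $\calP$ that contains a vertex or a terminal. The chords cut $\calP$ into $O(n)$ rectangles, called {\em cells}. The {\em range} of a cell is the closed interval of its heights. Two cells on the same side of a chord have disjoint ranges. Let $\Gamma$ be the multigraph whose nodes are the chords and whose edges are the cells. It arises from $\calP$ by contracting every maximal vertical segment, so it is connected and has cycle rank $h$. We compute $\Gamma$ and the analogous horizontal decomposition in $O(n+h\log h)$ time~\cite{Chan26}. In $O(n)$ further time we prepare both decompositions for point location in $O(\log n)$ time~\cite{Kir83}.

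Consider a walk in $\Gamma$ with chords $c_0,\ldots,c_k$, whose cells have ranges $E_1,\ldots,E_k$. A {\em height sequence} from $a$ to $b$ is a sequence $a=y_0,y_1,\ldots,y_k,y_{k+1}=b$ with $y_i\in E_i$ for $1\leq i\leq k$, where $a$ is a height on $c_0$ and $b$ is a height on $c_k$. It has a {\em change} on $c_i$ if $y_i\neq y_{i+1}$, and its {\em variation} is $\sum_i|y_{i+1}-y_i|$. It describes the path that crosses the $i$-th cell at height $y_i$ and has one vertical link for each change. If the first (last) link is required to be vertical, we count a change on $c_0$ (on $c_k$) even when the two heights agree.

The length of this path is the total width of the cells plus the variation. Its number of bends is twice the number of changes, minus one for each vertical end. Deleting or repeating a term $y_i$ with $1\leq i\leq k$ increases neither the variation nor the number of changes.

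\begin{observation}\label{obs:walk}
Every path whose endpoints lie on chords is dominated by a path, with the same endpoints and end orientations, that is described by a height sequence along a simple path of $\Gamma$. The latter has $O(n)$ links.
\end{observation}
\begin{proof}
List the cells that the given path crosses from side to side. They form a walk. For each crossing, record the height of one of its horizontal links. The total width, the variation, and the number of changes are at most the horizontal length, the vertical length, and the number of vertical links of the given path, respectively. Now delete closed subwalks together with their terms.
\end{proof}

Let $\var(a,b)$ be the least variation of a height sequence from $a$ to $b$ along a fixed walk. Let $\cl_E(y)$ be the point of an interval $E$ nearest to $y$. Put $\varphi=\cl_{E_k}\circ\cdots\circ\cl_{E_1}$ and $K=E_1\cap\cdots\cap E_k$. Part~(2) below is a form of the simultaneous optimality known for simple polygons~\cite{Berg91,HS94}.

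\begin{lemma}\label{lem:lazy}
\begin{enumerate}
\item The lazy sequence $y_i=\cl_{E_i}(y_{i-1})$, $1\leq i\leq k$, has minimum variation, and $\var(a,b)=\var(a,\varphi(a))+|b-\varphi(a)|$. If $K\neq\emptyset$, then $\varphi=\cl_K$. Otherwise $\varphi$ is constant.
\item If some sequence from $a$ to $b$ changes only on a given set of chords, then so does some sequence of variation $\var(a,b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $y'\in E$ we have $|y-y'|=|y-\cl_E(y)|+|\cl_E(y)-y'|$. Hence replacing $y_1,y_2,\ldots$ in turn by their lazy values never increases the variation, and the formula follows. Moreover, $\cl_{E'}\circ\cl_E$ equals $\cl_{E\cap E'}$ if $E$ and $E'$ meet, and is constant if they do not.

(2) Among the sequences that change only on the given chords, take one of least variation; it exists by compactness. Consider a maximal run of equal terms, other than the first and last runs. If it is a local maximum, it cannot be lowered, so it contains a term $y_i=\min E_i$. If it is a local minimum, it contains a term $y_i=\max E_i$. Every sequence from $a$ to $b$ is at least as high at the indices of the first kind and at least as low at those of the second kind. Its variation is therefore at least as large.
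\end{proof}

\section{The Corridors and the Normal Routes}
\label{sec:routes}

\subsection{The Corridor Structure}

Fix a set of {\em protected} chords that includes the chords through the terminals. Repeatedly delete from $\Gamma$ an unprotected node of degree one. The {\em junctions} are the protected chords and the nodes of degree at least three in what remains. The remaining edges form paths between junctions, called {\em corridors}. The deleted nodes form trees that hang from junctions or from inner chords of corridors.

Let $m$ be $h$ plus the number of protected chords. There are $O(m)$ junctions and corridors. For a single \st\ path we protect only the terminal chords, so $m\leq h+2$. In Section~\ref{sec:query} we will have $m=O(h+n/\log n)$. In both cases $m\log n=O(n+h\log h)$.

Consider a corridor, directed either way, with ranges $E_1,\ldots,E_k$, total width $W$, and $K$ and $\varphi$ as above. We define one or two subsegments of its last chord, called {\em doors}. Each door has a distinguished point, its {\em pivot}.
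\begin{itemize}
\item If $K=\emptyset$, there is one door, with heights $E_k$. The height of its pivot is the constant value of $\varphi$.
\item If $K\neq\emptyset$, there are two doors, with heights $[\max K,\max E_k]$ and $[\min E_k,\min K]$. Their pivots have heights $\max K$ and $\min K$, respectively.
\end{itemize}
The doors on the first chord are those of the reversed corridor. A {\em passage} is a directed corridor with a chosen door on its first chord (the {\em entrance}) and a chosen door on its last chord (the {\em exit}). A point lies on at most two cells, so it belongs to doors of only $O(1)$ passages.

Fix a passage whose pivots have heights $\xi$ and $\xi'$. Let $a$ and $b$ be heights in its entrance and its exit. Lemma~\ref{lem:lazy}(1), applied in both directions, gives
\[
\var(a,b)=|a-\xi|+\var(\xi,\xi')+|\xi'-b|.
\]
To count changes, put $E_0=E_{k+1}=\emptyset$ and define
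\begin{align*}
\alpha(a)&=\min\{i\geq 1: a\notin E_i\}, &
\nu(i)&=\min\{j\geq i: E_i\cap\cdots\cap E_j=\emptyset\},\\
\beta(b)&=\max\{j\leq k: b\notin E_j\}, &
r(i,j)&=\min\{r\geq 0:\nu^r(i)>j\}.
\end{align*}
Here $\nu^r$ is the $r$-th iterate of $\nu$. The map $\nu$ is non-decreasing on $\{1,\ldots,k+1\}$, and $\nu(i)>i$ for $i\leq k$. All values $\nu(i)$ and all intervals $E_i\cap\cdots\cap E_{\nu(i)-1}$ can be computed in $O(k)$ time by a sliding window with monotone queues. Put $L=W+\var(\xi,\xi')$, $r^*=r(1,k)$, and
\[
g(a,b)=|a-\xi|+L+|\xi'-b|+2\bigl(r(\alpha(a),\beta(b))+1\bigr)\lambda .
\]

\begin{lemma}\label{lem:passage}
Let $r=r(\alpha(a),\beta(b))$. All paths in this lemma have horizontal ends.
\begin{enumerate}
\item The measure $g(a,b)$ dominates that of every non-constant height sequence from $a$ to $b$. Conversely, a path from $a$ to $b$ whose measure dominates $g(a,b)$ can be produced in $O(r+1)$ time.
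\item Moving $a$ towards $\xi$, or $b$ towards $\xi'$, does not increase $r$.
\item $r^*-2\leq r\leq r^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\alpha=\alpha(a)$ and $\beta=\beta(b)$.

(1) Take a sequence with $r'+1\geq1$ changes. Its second run starts at an index at most $\alpha$. By induction its last run starts at an index at most $\nu^{r'}(\alpha)$. That index exceeds $\beta$, so $r'\geq r$. Conversely, cut the indices into blocks that start at $0,\alpha,\nu(\alpha),\ldots,\nu^r(\alpha)$. Some sequence from $a$ to $b$ is constant on each block. By Lemma~\ref{lem:lazy}, the lazy rule applied to the intersections of the $r$ inner blocks gives such a sequence with variation $\var(a,b)$.

(2) The interval $I=E_{\beta+1}\cap\cdots\cap E_k$ contains $b$. By Lemma~\ref{lem:lazy}(1), $\cl_{E_k}\circ\cdots\circ\cl_{E_{\beta+1}}=\cl_I$. Since $\xi'$ is a value of $\varphi$, it lies in $I$. Hence $\beta$ does not increase as $b$ moves towards $\xi'$. Symmetrically, $\alpha$ does not decrease as $a$ moves towards $\xi$.

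(3) The upper bound follows from the monotonicity of $\nu$. Also $\alpha\leq\nu(1)$ and $\nu(\beta+1)=k+1$. Thus $\nu^{r+2}(1)\geq\nu^{r+1}(\alpha)\geq\nu(\beta+1)=k+1$, so $r^*\leq r+2$.
\end{proof}

The {\em anchors} are the terminals and the endpoints and pivots of all doors. There are $O(m)$ anchors, all on junctions. A {\em track} is a maximal horizontal segment in $\calP$ that contains a vertex or an anchor.

\begin{observation}\label{obs:ports}
A maximal horizontal segment $e$ in $\calP$ meets doors in at most two points other than their pivots. Each such point is the first or last point of $e$ that lies on a junction. After $O(n)$ preprocessing, these points, their doors, and their values $\alpha$ and $\beta$ can be found in $O(1)$ time from the chords containing the ends of $e$.
\end{observation}
\begin{proof}
Direct the corridor away from such a point. Its height $a$ lies in $E_1\setminus K$, so $2\leq\alpha(a)\leq k$. From this point, $e$ crosses the cells $1,\ldots,\alpha(a)-1$ and then ends on the inner chord $c_{\alpha(a)-1}$ or in a tree hanging from it. It therefore suffices to record, for each chord, the corridor and the index from which it hangs, and to test the at most four doors of that corridor. The value $\beta$ is obtained from $\alpha$ by reversing the corridor.
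\end{proof}

\subsection{The Normal Routes}

A {\em route} is a sequence of {\em pieces}, each starting where the previous one ends. There are three kinds of pieces.
\begin{itemize}
\item A {\em horizontal piece} is a horizontal segment in $\calP$, possibly a point, with both ends on junctions.
\item A {\em vertical piece} is a subsegment of a junction.
\item A {\em jump} leads from a point of the entrance of a passage to a point of its exit.
\end{itemize}
Horizontal pieces alternate with pieces of the other two kinds, and the first and last pieces are not jumps. The measure of a route is the sum of the lengths of its horizontal and vertical pieces, of $\lambda$ for each place where a horizontal and a vertical piece are adjacent, and of $g(a,b)$ for each jump. By Lemma~\ref{lem:passage}(1), every route is dominated by a path.

A route from $s$ to $z$ is {\em normal} if every horizontal or vertical piece contains an anchor or $z$, with one exception: a horizontal piece between two jumps may instead lie on a track.

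\begin{lemma}\label{lem:normal}
Let $z$ be a point on a junction. Every path from $s$ to $z$ is dominated by a normal route with the same final orientation.
\end{lemma}
\begin{proof}
By Observation~\ref{obs:walk}, we may start from a height sequence along a simple path of $\Gamma$. This is a concatenation of corridors. We modify it in three steps, none of which increases the length or the number of bends.

\smallskip\noindent{\em Step 1: the corridors.}
Let $y_1,\ldots,y_k$ be the heights used in one corridor. If $y_1$ or $y_k$ lies in $K$, replace all $k$ heights by that one. Every corridor is now traversed either {\em straight}, at a single height in $K$, or {\em bent}, with $y_1,y_k\notin K$. In the bent case $y_1,\ldots,y_k$ is not constant, and $y_1$ and $y_k$ lie in doors.

\smallskip\noindent{\em Step 2: the vertical links on junctions.}
Consider these links in order from $s$. A link on the first or last chord contains $s$ or $z$. Suppose that another one goes from height $y$ to height $y'$ and contains no anchor. Let $E_1$ and $K$ refer to the next corridor. The endpoints of these intervals are heights of anchors on this junction. Hence $y\in E_1$, and $y\in K$ if and only if $y'\in K$. If the next corridor is straight, give all its cells height $y$. If it is bent, give its first cell height $y$. This removes the link, only deletes and repeats terms, and keeps the type of the corridor. It does not affect earlier junctions.

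Now replace every bent traversal by a jump, using Lemma~\ref{lem:passage}(1). We obtain a route in which every vertical piece contains an anchor or $z$.

\smallskip\noindent{\em Step 3: the horizontal pieces.}
Let $e$ be a horizontal piece that violates normality. It is neither first nor last. Slide $e$ vertically, dragging along the ends of its two neighbors. If some neighbor is a jump, choose one such jump and move towards the pivot of the door where it meets $e$. Otherwise, choose either neighbor and move so as to shorten it. Stop as soon as $e$ satisfies the normality condition. This happens at the latest at the pivot, or at the anchor or the point $z$ contained in the chosen vertical piece.

The piece $e$ crosses only whole corridors, each at a height in its interval $K$. The endpoints of these intervals and of all doors are anchors. So, until we stop, $e$ stays in $\calP$ and its ends stay in the doors they use. A neighboring vertical piece keeps its anchor (or $z$), because $e$ would otherwise have met that point.

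The length of the chosen neighbor decreases at unit rate, and that of the other neighbor increases at most at unit rate. The chosen neighbor gains no bends, by Lemma~\ref{lem:passage}(2). It remains to check the other neighbor when both are jumps. By symmetry, suppose that it follows $e$ and starts at height $a$. The maximal horizontal segment through $e$ crosses the cells $1,\ldots,\alpha(a)-1$ of its corridor. If this segment reaches the top or bottom side of one of these cells, it contains an edge of $\calP$ and is a track. Thus $\alpha$ does not decrease before we stop, and this jump gains no bends either.

The slide moves no other horizontal piece, so we can treat them one at a time.
\end{proof}

\section{The Graph}
\label{sec:graph}

We now encode normal routes in a digraph $G$ whose arc weights are measures $\succeq0$. For each anchor $p$ and each direction $\rho\in\{\leftarrow,\rightarrow,\uparrow,\downarrow\}$, $G$ has a node $(p,\rho)$, called a {\em state}. It stands for passing through $p$ in direction $\rho$. The {\em $\rho$-ray} of $p$ is the maximal segment in $\calP$ that starts at $p$ and has direction $\rho$. All rays and tracks can be found in $O(n+m\log n)$ time.

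We will also provide a {\em clustering} of $G$. This is a linear order of the nodes, a partition into consecutive blocks called {\em clusters}, and a real {\em slack} $\sigma_C\geq0$ for each cluster $C$, such that:
\begin{enumerate}
\item[(C1)] every arc within a cluster goes forward in the order;
\item[(C2)] every backward arc has weight $\succeq\lambda$;
\item[(C3)] every arc that enters $C$ from outside has weight $\succeq\sigma_C$.
\end{enumerate}
Slacks are zero unless stated otherwise.

\subsection{The Flat and Tall Boxes}

A {\em box} $B=X(B)\times Y(B)$ is a product of two nonempty bounded intervals, each of which may be open, half-open, closed, or a point. It is {\em flat} if $|Y(B)|\leq3|X(B)|$, and {\em tall} if $|X(B)|\leq3|Y(B)|$. The following construction adapts the box decompositions of~\cite{CK95,AMNSW98}.

\begin{lemma}\label{lem:boxes}
Given $O(m)$ points, called sites, we can compute in $O(m\log m)$ time two partitions of a square containing them, $\calF$ into flat boxes and $\calT$ into tall boxes, with the following properties.
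\begin{enumerate}
\item Every box is a single point or contains no site.
\item Only $O(m)$ pairs $(F,T)\in\calF\times\calT$ intersect, and these pairs are listed. Each of them satisfies $X(T)\subseteq X(F)$ and $Y(F)\subseteq Y(T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We recurse on half-open squares $B=X\times Y$. Let $\ell$ be the side of $B$, and let $\theta$ be the $L_\infty$ diameter of the sites in $B$. If $B$ has no site, put it in both partitions. If $\ell<6\theta$, split it into $36$ equal squares and recurse; at least two of them contain sites.

Otherwise we choose an inner box $X_2\times Y_2$ that contains the sites. If $\theta=0$, it is the single site, and we put it in both partitions. If $\theta>0$, it is a square of side $3\theta$, on which we recurse. To place it, say $X=[0,\ell)$ and let $a$ be the least abscissa of a site. Take $X_2=[0,3\theta)$ if $a<2\theta$, take $X_2=[\ell-3\theta,\ell)$ if $a\geq\ell-3\theta$, and take $X_2=[a-\theta,a+2\theta)$ otherwise. The two parts $X_1$ and $X_3$ of $X\setminus X_2$ are each empty or of length at least $\theta$. Define $Y_1,Y_2,Y_3$ likewise. Omitting empty sets, add
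\[
X\times Y_1,\ X\times Y_3,\ X_1\times Y_2,\ X_3\times Y_2\ \text{ to }\calF,\qquad
X_1\times Y,\ X_3\times Y,\ X_2\times Y_1,\ X_2\times Y_3\ \text{ to }\calT.
\]
These boxes are flat and tall, respectively, and their intersecting pairs satisfy the inclusions in~(2). Every inner square is split at once, and every split separates sites. So there are $O(m)$ steps.

For the time bound we proceed as in~\cite{CK95}. Keep the sites in two doubly linked lists, sorted by $x$ and by $y$. A split consists of $O(1)$ cuts by lines. By scanning a list from both ends, a cut detaches its smaller side in time proportional to one plus the size of that side. Continue with the larger side until at most half of the sites remain. Then distribute the original sorted lists among all parts in one pass, and recurse. This gives $O(\log m)$ levels of linear cost.
\end{proof}

\subsection{The Turn Networks}
\label{sec:turn}

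We build one network for each of the eight ordered pairs of perpendicular directions. By symmetry we describe only the pair $(\rightarrow,\uparrow)$. Its inputs are the states $(p,\rightarrow)$ and its outputs are the states $(q,\uparrow)$.

Apply Lemma~\ref{lem:boxes} to the endpoints of all $\rightarrow$-rays and $\downarrow$-rays. By property~(1), a $\rightarrow$-ray that meets $F\in\calF$ spans $X(F)$, and a $\downarrow$-ray that meets $T\in\calT$ spans $Y(T)$. Hence, if $F$ and $T$ intersect, every $\rightarrow$-ray meeting $F$ intersects every $\downarrow$-ray meeting $T$. Conversely, every intersection point of two such rays lies in some $F\cap T$. We keep an intersecting pair $(F,T)$ only if some $\rightarrow$-ray meets $F$ and some $\downarrow$-ray meets $T$. Two preliminary sweeps decide this. Boxes that are in no kept pair are discarded.

Every node of the network has a {\em location} in the plane, and a state is located at its anchor. The weight of an arc is the $L_1$ distance between the locations of its ends, plus $\lambda$ if it enters an output.

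\paragraph{The first half.}
Take a balanced binary tree whose leaves are the $\rightarrow$-rays, sorted by height. Sweep a vertical line from left to right. A leaf is {\em alive} while the line meets its ray. Each tree node is {\em fresh} or {\em stale}, and initially all are fresh. A fresh node with an alive leaf below it has a {\em representative} in the network. Leaves are always fresh, and the ray of $p$ is represented by $(p,\rightarrow)$ while it is alive. When a leaf becomes alive or dies, all its proper ancestors become stale. All descendants of a fresh node will always be fresh.

We process a box $F$ when the line is at the midpoint of $X(F)$, after the births and before the deaths at that abscissa. The leaves with heights in $Y(F)$ form $O(\log m)$ subtrees, and the alive ones are exactly the rays that meet $F$. We do two things, in this order.
\begin{enumerate}
\item Create a node $a_F$, located at the upper left corner of $F$. Give it an arc from the representative, if any, of every maximal fresh node in these subtrees. The node $a_F$ is a cluster by itself.
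\item Make the stale nodes of these subtrees fresh, from the bottom up. For each one that has an alive leaf, create a new representative, with arcs from the representatives of its children. Locate it on the sweep line, at the height of its highest alive leaf. These new nodes form a cluster $C_F$ with slack $|X(F)|/2$.
\end{enumerate}
By induction, a representative is reachable from exactly the inputs whose leaves are alive below its tree node. So $a_F$ is reachable from exactly the inputs whose rays meet $F$. Processing $F$ costs $O(\log m)$, plus $O(1)$ for each node made fresh. Each birth or death makes $O(\log m)$ nodes stale. The total time and size are therefore $O(m\log m)$.

Two boxes of $\calF$ that meet the same ray have disjoint $x$-ranges, and the ray starts weakly to the left of both. This has three consequences. Every arc goes weakly up and to the right. An arc entering $C_F$ comes from an abscissa at most $\inf X(F)$. An arc leaving $C_F$ goes to an abscissa at least $\sup X(F)$. In particular, every arc that enters or leaves $C_F$ has weight at least $|X(F)|/2$.

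\paragraph{The second half.}
The reflection $(x,y)\mapsto(-y,-x)$ turns $\downarrow$-rays into $\rightarrow$-rays and tall boxes into flat boxes. Apply the same construction to the images, with the outputs $(q,\uparrow)$ representing the leaves. Then reflect back and reverse all arcs. For each box $T$ we obtain a node $b_T$ at its upper left corner, which reaches exactly the outputs whose $\downarrow$-rays meet $T$. We also obtain a cluster $C_T$ with slack $|Y(T)|/2$. Each node of $C_T$ lies on the horizontal midline of $T$, on the leftmost of the rays whose outputs it reaches. Again every arc goes weakly up and to the right.

Finally, add an arc from $a_F$ to $b_T$ for every kept pair. By Lemma~\ref{lem:boxes}(2), it too goes weakly up and to the right, so distances add up exactly along every path of the network. Order the first half by time of creation, followed by the second half in reverse order of creation. We have proved the following.

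\begin{lemma}\label{lem:turn}
The turn network has a path from $(p,\rightarrow)$ to $(q,\uparrow)$ if and only if the $\rightarrow$-ray of $p$ meets the $\downarrow$-ray of $q$. Every such path has weight $|pq|+\lambda$. The network is built in $O(m\log m)$ time. Its inner nodes form $O(m)$ clusters that satisfy (C3), and all arcs between inner nodes go forward.
\end{lemma}

\subsection{The Passage Networks}

For each passage, create {\em entrance nodes} $u_1,\ldots,u_{k+1}$ and {\em exit nodes} $w_k,\ldots,w_0$. Each of these two lists is a cluster. Add arcs of weight zero from $w_j$ to $w_{j-1}$. For each $i$ and each $r\geq0$ in $\{r^*-2,r^*-1,r^*\}$, add an arc
\[
u_i\longrightarrow w_{\nu^r(i)-1}\qquad\text{of weight }L+2(r+1)\lambda .
\]
All values $\nu^r(i)$ needed here are read from the stack of one depth-first search of the tree with parent map $\nu$ and root $k+1$. The construction thus takes $O(k)$ time. By Lemma~\ref{lem:passage}(3), the lightest path from $u_{\alpha(a)}$ to $w_{\beta(b)}$ in this network has weight $g(a,b)-|a-\xi|-|\xi'-b|$.

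\subsection{Assembling the Graph}

The graph $G$ consists of the states, the turn networks, the passage networks, and the following additions.
\begin{enumerate}
\item A {\em source} node has arcs of weight zero to the four states of $s$.
\item Let $p$ and $p'$ be consecutive anchors on a track or on a junction, and let $\rho$ be the direction from $p$ to $p'$. There is a {\em straight arc} of weight $|pp'|$ from $(p,\rho)$ to $(p',\rho)$.
\item For each track, list in order its anchors and its points on doors. A {\em sender} at a listed point $z$ is a horizontal state of $z$, or the node $w_{\beta(y_z)}$ of a passage whose exit contains $z$. A {\em receiver} at $z$ is a horizontal state of $z$, or the node $u_{\alpha(y_z)}$ of a passage whose entrance contains $z$. The {\em offset} is zero for a state, and is the distance from $z$ to the pivot of the door otherwise. Whenever $z$ and $z'$ are equal or adjacent in the list, join each sender at $z$ to each receiver at $z'$, unless both are states. The weight is $|zz'|$ plus the two offsets.
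\end{enumerate}
By Observation~\ref{obs:ports}, the lists have $O(n+m)$ points in total, and only the anchors need sorting. Hence $G$ is built in $O(n+m\log n)$ time.

Order the clusters as follows: the source; the exit clusters; the states, each a cluster by itself, with the states of each direction sorted along that direction; the entrance clusters; the turn networks. The only backward arcs are those from entrance nodes to exit nodes and those from turn networks to states. This is a clustering with $O(m)$ clusters.

\begin{lemma}\label{lem:graph}
\begin{enumerate}
\item A walk in $G$ of weight $\mu$ from the source to $(p,\rho)$ yields a path from $s$ to $p$ of measure $\preceq\mu$ whose last link is parallel to $\rho$. If the walk ends at $w_{\beta(b)}$ instead, for a height $b$ in the exit, it yields a path of measure $\preceq\mu+|\xi'-b|$ that ends horizontally at that point of the exit.
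\item Every normal route from $s$ to an anchor is represented by a walk in $G$ whose weight equals the measure of the route.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Replace each traversal of a turn network by the corresponding two-link path, and each traversal of a passage network by the path of Lemma~\ref{lem:passage}(1). The remaining arcs are segments, and their offsets supply the terms $|a-\xi|$ and $|\xi'-b|$.

(2) Give pieces of length zero either direction of their orientation. Within a piece, pass through its anchors by straight arcs. If a horizontal and a vertical piece are adjacent, both contain anchors, and a turn network leads from the last anchor of one to the first anchor of the other. Every horizontal piece lies on a track, so the ends of all jumps are listed points. By Observation~\ref{obs:ports}, a listed point in the interior of a horizontal piece is an anchor. The arcs of the third kind therefore connect each jump to the nearest anchor of an adjacent piece, or to the next jump if that piece has no anchor. The jump itself is represented in its passage network.
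\end{proof}

For a point $z$ and an orientation $o$, let $D(z,o)$ be the least measure of a path from $s$ to $z$ with final orientation $o$. Let $d(v)$ be the distance from the source to $v$ in $G$. By Lemmas~\ref{lem:normal} and~\ref{lem:graph}, for an anchor $z$, $D(z,o)$ is the smaller of the distances to the two states of $z$ with orientation $o$. Since any point can be made a terminal, the minimum defining $D(z,o)$ always exists.

\section{Searching the Graph}
\label{sec:search}

\subsection{The Algorithm}

Every node $v$ has a label $\delta(v)$, initially $0$ at the source and $\infty$ elsewhere. A node is {\em pending} if its label is finite and its outgoing arcs have not been relaxed with that label. The {\em key} of a cluster is the least label of its pending nodes. To {\em scan} a cluster, we go through its nodes in order and relax the arcs out of each pending node. By (C1), the cluster then has no pending node. A cluster is {\em retired} after its $38$th scan and is ignored from then on.

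The search runs in {\em rounds} as long as some unretired cluster has a pending node. The {\em start} $\tau$ of a round is the least key when the round begins. While some cluster has a key less than $\tau+\lambda$, we scan the first such cluster in the order of the clustering.

Because of retirement, some labels may remain larger than the true distances. Call a shortest path from the source {\em good} if each of its nodes $v$, with cluster $C$, satisfies
\begin{equation}\label{eq:window}
d(v)\leq d(u)+12(\sigma_C+\lambda)\qquad\text{for all }u\in C.
\end{equation}

\begin{lemma}\label{lem:search}
The search takes $O(|G|+m\log m)$ time. At its end, $\delta(v)\geq d(v)$ for all $v$, with equality at every node of a good path.
\end{lemma}
\begin{proof}
Keep the clusters with pending nodes in a Fibonacci heap~\cite{FT87}, ordered by key. At the beginning of a round and after each scan, move those with key less than $\tau+\lambda$ to a second heap, ordered by position. Each scan accounts for $O(1)$ insertions and extractions, and each relaxation takes $O(1)$ amortized time. Since each cluster is scanned $O(1)$ times, the time bound follows. Every finite label is the weight of a walk, so $\delta\geq d$.

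From the beginning of a round with start $\tau$, every label that is used in a relaxation is at least $\tau$. By (C2), a backward arc then produces a label of at least $\tau+\lambda$. So each cluster is scanned at most once per round. The next round has start at least $\tau+\lambda$.

Let $\tau_1,\tau_2,\ldots$ be the starts of the rounds in which a cluster $C$ is scanned. By (C3), its key at scan $i+1$ is at least $\tau_i+\sigma_C$. This key is less than $\tau_{i+1}+\lambda\leq\tau_{i+2}$. Hence $\tau_{i+3}\geq\tau_i+\sigma_C+\lambda$. At the first scan, some $u\in C$ has $d(u)\leq\delta(u)<\tau_1+\lambda\leq\tau_2$. If $C$ is ever retired, it follows that
\begin{equation}\label{eq:retire}
\tau_{38}>d(u)+12(\sigma_C+\lambda).
\end{equation}

Suppose that some node of a good path is never scanned with its true distance as its label. Let $v$ be the first such node, $v'$ its predecessor, and $C$ the cluster of $v$. Consider the first time $v'$ is scanned with label $d(v')$, in a round with start $\tau$. Then $d(v)\geq d(v')\geq\tau$, and afterwards $v$ is pending with label $d(v)$. If $v'\in C$, then $v$ is handled later in the same scan, by (C1). If $v'\notin C$ and $C$ is not yet retired, then $C$ will be scanned again. Thus $C$ is already retired, and $d(v)\geq\tau\geq\tau_{38}$. With \eqref{eq:retire}, this contradicts \eqref{eq:window}.
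\end{proof}

\subsection{The Algorithm Correctness}

Consider a route from $s$ to a point $z$, with final orientation $o$ and measure $D(z,o)$. Call a walk in $G$ {\em tight} if it represents an initial part of such a route, as in Lemma~\ref{lem:graph}(2), and ends at a state or at the exit node $w_{\beta(b)}$ of a jump.

\begin{lemma}\label{lem:tight}
Every tight walk is a good path.
\end{lemma}
\begin{proof}
A tight walk is a shortest path in $G$, since otherwise Lemma~\ref{lem:graph}(1) would improve the route. Let $v$ be one of its nodes, and let $u$ be a reachable node of the same cluster $C$. Inequality~\eqref{eq:window} is trivial if $C$ is a single node. There are three other cases.

\smallskip\noindent{\em Case 1: $C$ is an entrance or exit cluster.}
Put $\Lambda=L+2(r^*+1)\lambda$ and $d_0=\min_id(u_i)$. Every entrance node has an arc of weight $\Lambda$ to $w_k$, and all arcs out of entrance nodes have weight at least $\Lambda-4\lambda$. Hence all exit nodes have distances between $d_0+\Lambda-4\lambda$ and $d_0+\Lambda$, which settles the exit cluster. If $v$ is an entrance node, the next node of the walk is an exit node. So $d(v)+\Lambda-4\lambda\leq d_0+\Lambda$, and $d(v)\leq d(u)+4\lambda$.

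\smallskip\noindent{\em Case 2: $C=C_F$.}
We use the notation of Section~\ref{sec:turn}. Suppose that the walk passes through $v$ on its way from $(p,\rightarrow)$ to $(q,\uparrow)$. Let $(p',\rightarrow)$ be the last state on a shortest path to $u$. The rays of $p$ and $p'$ both span $X(F)$. Since $F$ was kept, some $\downarrow$-ray spans $Y(F)$ at an abscissa $x_0\in X(F)$. The walk leaves $C_F$ before it reaches $q$, so $x_q\geq\sup X(F)$. The route therefore passes horizontally through $(x_0,y_p)$.

We can also reach this point from $p'$, by going right to abscissa $x_0$, moving along the $\downarrow$-ray, and turning again. Write $\eta=|Y(F)|$. The optimality of the route gives
\[
d(p,\rightarrow)+x_0-x_p\leq d(p',\rightarrow)+x_0-x_{p'}+\eta+2\lambda .
\]
The nodes $u$ and $v$ have the same abscissa $\bar x$. We have $d(v)\leq d(p,\rightarrow)+\bar x-x_p+\eta$ and $d(u)\geq d(p',\rightarrow)+\bar x-x_{p'}$. Thus $d(v)\leq d(u)+2\eta+2\lambda$. Since $F$ is flat, $\eta\leq6\sigma_C$, and \eqref{eq:window} follows.

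\smallskip\noindent{\em Case 3: $C=C_T$.}
Define $p$, $q$, and $p'$ as in Case~2. The nodes $u$ and $v$ have the same height $\bar y$. Since $T$ was kept, some $\rightarrow$-ray spans $X(T)$ at a height $y_0\in Y(T)$. Arcs enter $C_T$ only from heights at most $\inf Y(T)$, so $y_p,y_{p'}\leq y_0$. The ray of $q$ spans $Y(T)$. The route therefore passes vertically through $(x_q,y_0)$, and its measure up to that point is
\[
d(v)+(x_q-x_v)+(y_0-\bar y)+\lambda\ \geq\ d(v)+(y_0-\bar y)+\lambda .
\]
The node $u$ lies on a $\downarrow$-ray that spans $Y(T)$ and whose output it reaches. By Lemma~\ref{lem:turn}, this ray meets the ray of $p'$. So we can arrive vertically at $(x_u,y_0)$ with measure at most $d(u)+(y_0-\bar y)+\lambda$. From there we can move along the $\rightarrow$-ray to $(x_q,y_0)$ and turn again. Optimality gives $d(v)\leq d(u)+|X(T)|+2\lambda$. Since $T$ is tall, $|X(T)|\leq6\sigma_C$.
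\end{proof}

\begin{theorem}\label{theo:main}
For any linear criterion, an optimal \st\ path can be computed deterministically in $O(n+h\log h)$ time and space. In particular, this holds for minimum-link shortest paths, for shortest minimum-link paths, and for minimum-cost paths under any linear cost.
\end{theorem}
\begin{proof}
Building and searching $G$ takes $O(n+m\log n)=O(n+h\log h)$ time. Let $p$ be an anchor and $o$ an orientation. By Lemmas~\ref{lem:normal} and~\ref{lem:graph}, a tight walk of weight $D(p,o)$ ends at a state of $p$ with orientation $o$. By Lemmas~\ref{lem:search} and~\ref{lem:tight}, the smaller label of these two states is $D(p,o)$. This applies in particular to $p=t$.

To report the path, store with each label the arc that last decreased it. Since there are no negative cycles, these arcs form a tree, and the tree path to $v$ has weight at most $\delta(v)$. Expand the tree path to the best state of $t$ as in Lemma~\ref{lem:graph}(1). Each jump takes time proportional to its number of bends, and an optimal path has $O(n)$ bends by Observation~\ref{obs:walk}.
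\end{proof}

\section{The One-Point Optimal Path Queries}
\label{sec:query}

Now $s$ is the only terminal. Compute the junctions once with only the chord of $s$ protected. The other chords form a forest. A bottom-up pass finds $O(n/\log n)$ chords whose removal cuts this forest into trees of $O(\log n)$ nodes. Protect these chords and the old junctions, recompute the corridor structure, and build and search $G$. Since $m=O(h+n/\log n)$, this takes $O(n+h\log h)$ time, and it yields $D(p,o)$ for all anchors $p$.

A {\em ray query} specifies a direction $\rho$, with orientation $o$, a segment $e$ perpendicular to $\rho$, and a sign. Among the anchors $p$ whose $\rho$-rays meet $e$, it asks for the least value of $D(p,o)+|pp^*|\pm\zeta$. Here $p^*$ is the intersection point, and $\zeta$ is its height if $e$ is vertical and its abscissa if $e$ is horizontal. For $\rho=\rightarrow$, this amounts to minimizing $D(p,o)-x_p\pm y_p$ over a range of heights, among the rays alive at a given abscissa. A sweep with a balanced tree of subtree minima, made persistent by path copying~\cite{ST86}, answers such queries in $O(\log m)$ time after $O(m\log m)$ preprocessing.

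\begin{lemma}\label{lem:junction}
For a point $z$ on a junction, $D(z,o)$ can be computed in $O(\log n)$ time.
\end{lemma}
\begin{proof}
Take a normal route of measure $D(z,o)$, and cut it when a horizontal or vertical piece first reaches $z$. If this changes the final orientation, the removed part had a bend, and we can turn at $z$ instead at cost $\lambda$. The shortened route is optimal for its own final orientation. It thus suffices to treat, for both orientations, optimal routes in which only the last piece contains $z$. There are three cases.

If the last piece contains an anchor, a ray query with $e=\{z\}$ finds the measure. Suppose next that it contains none and follows a horizontal or vertical piece. That piece contains an anchor $p$. Its ray meets the maximal perpendicular segment through $z$, and the measure is $D(p,o')+|pz|+\lambda$, where $o'$ is the orientation of the ray. Ray queries on the two halves of that segment find it.

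Finally, suppose that the last piece contains no anchor and follows a jump. It starts at a door point $z'$ that is not a pivot. Point location and Observation~\ref{obs:ports} give $O(1)$ choices for $z'$ and the passage. The route up to the end of the jump is represented by a tight walk. By Lemmas~\ref{lem:search} and~\ref{lem:tight}, the measure is $\delta(w_{\beta(y_z)})+|\xi'-y_z|+|z'z|$.

Every candidate value is at least the measure of an actual path, so the least one is correct.
\end{proof}

Now let the query point $t$ lie on no junction, and regard the maximal vertical segment through $t$ as a chord. By Observation~\ref{obs:walk}, some optimal path follows a simple path of $\Gamma$. There are at most two possibilities for the part after its last junction $J$. Each has $O(\log n)$ cells and can be listed in $O(\log n)$ time. We try both.

Let $E_1,\ldots,E_k$ be the ranges of these cells. For $a\in E_1$, let $z_a$ be the point of $J$ at height $a$. Let $\gamma(a)$ be the least measure of a height sequence along these cells that starts horizontally at $z_a$ and ends at $t$. We must minimize $D(z_a,\mathrm{horizontal})+\gamma(a)$ over $a$.

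Fix the final orientation at $t$, and let $j$ be the least number of changes over all $a\in E_1$. Extending runs greedily backwards from $t$ finds $j$ in $O(k)$ time. It also finds the set of heights $a$ that attain $j$, which is $E_1\cap\cdots\cap E_i$ for some $i$, or $\{y_t\}$ if $j=0$. Every other height attains $j+1$, by a change on $J$. By Lemma~\ref{lem:lazy}, the least number of changes and the least length are attained together, and that length is $|a-a_0|$ plus a constant, for a fixed height $a_0$. Hence $\gamma$ is the lower envelope of $O(1)$ functions of the form $c\pm a$, each defined on a closed interval $I$. They are computed in $O(\log n)$ time.

For each of these functions, we evaluate the sum at both ends of $I$ by Lemma~\ref{lem:junction}. We also ask the two horizontal ray queries on $\{z_a:a\in I\}$, with the sign of the function, and add $c$. We return the least value found.

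To see that this is correct, take an optimal $a$, the function that attains $\gamma(a)$, and an optimal route that ends horizontally at $z_a$. Slide its last piece together with $z_a$, as in Step~3 of Lemma~\ref{lem:normal}, with the preceding piece as the chosen neighbor. Stop when the last piece contains an anchor or $a$ is an end of $I$. The length of the route decreases at unit rate and $c\pm a$ changes at unit rate, so the total does not increase. A preceding vertical piece cannot shrink to a point before we stop: either it is the first piece and contains $s$, or removing it would save two bends. So an optimal solution is among those we evaluate.

To report paths, we store shortcuts in the tree of Theorem~\ref{theo:main} over the inner nodes of turn networks, over runs of straight arcs, and over runs of exit nodes. Then $O(1)$ steps are spent per bend. We have proved the following theorem.

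\begin{theorem}\label{theo:query}
For any linear criterion and any source $s$, we can build a data structure in $O(n+h\log h)$ time and space that returns the measure of an optimal \st\ path in $O(\log n)$ time for any query point $t$. The path is reported in additional time proportional to its number of links.
\end{theorem}

\section{The General Cost Functions}
\label{sec:general}

\subsection{The Algorithm}

The graph $G$ does not depend on the criterion, and Lemmas~\ref{lem:normal} and~\ref{lem:graph} hold for domination. Thus $G$ preserves the whole trade-off between length and links.

\begin{theorem}\label{theo:pareto}
All undominated measures of \st\ paths, and a minimum-cost path for any non-decreasing cost function, can be computed in $O((\Delta+1)(n+h\log h))$ time. A $k$-link shortest path can be computed in $O(k(n+h\log h))$ time.
\end{theorem}
\begin{proof}
Compute $\Delta$ by Theorem~\ref{theo:main}. Add a sink, last in the order, with arcs of weight zero from the states of $t$. Let $\kappa(v)$ be the least number of bends of a walk from the source to $v$. By Observation~\ref{obs:walk}, only values up to $O(n)$ matter. So Dijkstra's algorithm with an array of buckets finds them in $O(n+|G|)$ time, and we discard the other nodes.

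The {\em excess} of an arc from $u$ to $v$ with $b$ bends is $b+\kappa(u)-\kappa(v)\geq0$. A walk to the sink with undominated weight has total excess at most $\Delta$. An arc of excess zero either increases $\kappa$, or has no bend and goes forward by (C2). Sort the nodes by $\kappa$, breaking ties by the order of the clustering. For $j=0,\ldots,\Delta$ in turn, one pass in this order computes for every node the least length of a walk to it with total excess $j$. Each pass takes $O(|G|)$ time. For the $k$-link problem, only $j<k$ is needed.
\end{proof}

\subsection{The Reduction from $(\min,+)$-Convolution}

In the decision version of $(\min,+)$-convolution~\cite{CMWW19}, we are given sequences $A,B,C$ of $N$ integers in $[0,U]$, indexed from $0$. The question is whether $A_i+B_j<C_{i+j}$ for some $i,j$ with $i+j<N$. Kociumaka and Polak~\cite{KP22} related $(\min,+)$-convolution to hop-bounded paths in graphs. The following is a geometric counterpart.

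\begin{theorem}\label{theo:hard}
The decision version of $(\min,+)$-convolution reduces in $O(N)$ time to computing the length of one $k$-link shortest path in a rectilinear domain with $O(N)$ vertices.
\end{theorem}
\begin{proof}
Put $M=3U+1$ and $H=(N+1)M$. For a sequence $Z$ of $N$ integers in $[0,U]$, put $z_i=Z_i+(N-i)M$, so that $0<z_i<H$. The {\em comb} of $Z$ is the union of the following curves:
\begin{itemize}
\item for $0\leq i<N$, a {\em tooth} through $(i,iH)$, $(N,iH)$, $(N,iH+z_i)$, $(N+1,iH+z_i)$, $(N+1,iH)$, and $(N+2,iH)$;
\item for $1\leq i<N$, the segment from $(i,(i-1)H)$ to $(i,iH)$;
\item a {\em spine} from $(N+2,0)$ to $(N+2,NH)$.
\end{itemize}
Without its spine the comb is a tree. So a path from $(0,0)$ to the top of the spine first reaches the spine through some tooth $i$. It is dominated by the direct path through that tooth and up the spine. This path starts horizontally, ends vertically, and has $2i+6$ links and length $N+2+NH+2z_i$.

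Let $S$ consist of the combs of $A$, of $B$, and of the sequence $(U-C_{N-1-l})_l$, each translated to start at the top of the previous spine. Let $s=(0,0)$, let $t$ be the top of the last spine, and let $k=2N+16$. Teeth $i,j,l$ can be used with at most $k$ links exactly when $i+j+l\leq N-1$. Since $M>3U$, a shortest choice has $i+j+l=N-1$. Its length is the integer
\[
L^*=L_0+2\min_{i+j<N}(A_i+B_j+U-C_{i+j}),\qquad L_0=3(N+2+NH)+2(2N+1)M .
\]
The answer to the instance is yes if and only if $L^*<L_0+2U$.

Let $\calP$ be the closed $L_\infty$ neighborhood of $S$ of radius $\epsilon=1/(4L_0+24U)$. Let $\psi$ be the continuous function that equals $j$ on $[j-\epsilon,j+\epsilon]$ for each integer $j$ and is linear in between. Applying $\psi$ to both coordinates maps a path in $\calP$ to a path in $S$ with no more links, and multiplies its length by at most $1/(1-2\epsilon)$. Hence a $k$-link shortest path in $\calP$ has length between $(1-2\epsilon)L^*\geq L^*-\frac12$ and $L^*$. This length determines $L^*$.
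\end{proof}

\end{document}
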